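\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\vol}{Vol}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\title[A short proof of volume renormalization]{A short proof of volume
renormalization for higher-codimension singular Yamabe spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular Yamabe problem, renormalized volume, conformal invariants
of submanifolds}
\subjclass[2020]{Primary: 53C40, 53C18; Secondary: 35B40}

\begin{document}
\begin{abstract}
Let $\Sigma^n$ be a closed submanifold of a closed Riemannian manifold
$M^{n+k}$, with $k<n+2$. Kushtagi and McKeown showed that renormalizing the
volume of the singular Yamabe metric on $M\setminus\Sigma$ yields a conformal
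invariant: the constant term if $n$ is odd, and a locally determined energy if
$n$ is even. We give a short proof. When the polar radius about $\Sigma$ is
allowed to take both signs, the equation acquires a symmetry, which its formal
solution inherits by uniqueness. Two barriers then compare the formal solution
with the true one. The argument also covers formal solutions in higher
codimension, and it shows that the volume may be cut off using any Riemannian
metric on $M$, in the given conformal class or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+k},g)$ be a closed Riemannian manifold, let $\Sigma^n$ be a closed
embedded submanifold with $k<n+2$, and let $t$ be the distance to $\Sigma$. The
\emph{singular Yamabe problem} is to find a complete metric $g^+=u^{-2}g$ on
$M\setminus\Sigma$ with scalar curvature
\begin{equation}\label{syeq}
  R_{g^+}=-(n+2-k)(n+k-1).
\end{equation}
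Kushtagi and McKeown \cite{KM} discovered that the volume expansion of this
metric contains a conformal invariant of $(M,\Sigma)$, whose nature depends on
the parity of $n$. The purpose of this paper is to give a short and elementary
proof of their theorem.

Volume renormalization began with Poincar\'e--Einstein metrics \cite{HS,G00}.
One removes an $\eps$-collar of the boundary and expands the remaining volume
in $\eps$. The Einstein equation makes the metric even, to high order, in the
defining function. As a result, the constant term is conformally invariant if
the boundary has odd dimension, and the coefficient of $\log\eps$ is invariant
if it has even dimension. Graham and Witten \cite{GrW} found the same pattern
for the area of minimal submanifolds. For singular Yamabe metrics on a manifold
with boundary, studied by Graham \cite{G17} and by Gover and Waldron
\cite{GoW}, there is no such evenness, and in general only the logarithmic
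coefficient is invariant.

In the present setting we take the following classical facts as known
\cite{LN,AM,Maz}. \emph{If $k<n+2$, there is exactly one smooth $u>0$ on
$M\setminus\Sigma$ for which $g^+=u^{-2}g$ is complete and satisfies
\eqref{syeq}, and}
\begin{equation}\label{leading}
  u/t\longrightarrow 1\quad\text{\emph{uniformly as} } t\to0.
\end{equation}
(If $M$ is a surface, $g^+$ is the hyperbolic metric.) By uniqueness, $g^+$
depends only on $\Sigma$ and the conformal class $[g]$. We assume nothing else
about $u$. The expansion to be studied is
\begin{equation}\label{volexp}
  \vol_{g^+}(\{t>\eps\})=\sum_{j=0}^{n-1}c_j\eps^{j-n}
  +\mathcal{E}_{n,k}\log\frac1\eps+V_{n,k}+o(1).
\end{equation}
Apart from its last sentence, the following is \cite[Theorem 1.1]{KM}.

\begin{theorem}\label{mainthm}
Let $k<n+2$, and let $g^+$ be the singular Yamabe metric of $(M,\Sigma,[g])$.
Then \eqref{volexp} holds, with $c_j=0$ for every odd $j$.
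\begin{enumerate}
\item[(a)] For odd $n$, the coefficient $\mathcal{E}_{n,k}$ vanishes, and
$V_{n,k}$ does not depend on the choice of $g\in[g]$.
\item[(b)] For even $n$, the coefficient $\mathcal{E}_{n,k}$ does not depend on
the choice of $g\in[g]$, and it is obtained by integrating a local extrinsic
Riemannian invariant over $\Sigma$.
\end{enumerate}
In both cases the invariant is unchanged if, with $g^+$ fixed, $t$ is replaced
by the distance to $\Sigma$ in an arbitrary Riemannian metric on $M$.
\end{theorem}

The reason for the theorem, identified in \cite{KM}, is that the odd-order
terms of the volume form are odd under the antipodal map of each normal sphere,
and so integrate to zero. In \cite{KM} this parity is deduced from smoothness
across $\Sigma$. That proof starts from Mazzeo's theorem that $u$ is
polyhomogeneous \cite{Maz}. It develops an algebra of fiberwise spherical
harmonics to recognize the functions of polar coordinates that are smooth on
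$M$. One induction then shows that $u/t$ is smooth to order $n$. A second, on
the eikonal equation, shows that $\hat t/t$ is smooth, where $\hat t$ is the
distance for a conformally related metric.

We obtain the parity directly. Write points near $\Sigma$ as $\exp(r\omega)$,
with $\omega$ a unit normal, and let $r$ take both signs. The equation for
$u/t$ is invariant under $(r,\omega)\mapsto(-r,-\omega)$, simply because these
two pairs name the same point. Its formal solution is unique to order $n$, and
is therefore invariant too. The ratio $\hat t/t$ is invariant because
$\hat t^{\,2}$ is a smooth function near $\Sigma$. Thus the algebra of
harmonics and both smoothness theorems can be dropped. A short application of
the maximum principle takes the place of polyhomogeneity. For a metric outside
$[g]$, the ratio $\hat t/t$ need not even be continuous on $M$, so the last
sentence of Theorem \ref{mainthm} is a by-product of not asking for smoothness.

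The same proof gives the general theorem of \cite{KM}, which concerns formal
solutions and allows $k\ge n+2$. Let $\St$ be the unit normal bundle of
$\Sigma$, and put
\[
  \mu_s=n+2-k+s(n-s).
\]
We assume that
\begin{equation}\label{nonres}
  \mu_j\ne0\quad\text{for every even $j$ with } 2\le j\le n.
\end{equation}
This is the condition $k\notin E_n$ of \cite{KM}. It is automatic if $k<n+2$,
since then $\mu_s>0$ for $0\le s\le n$. A \emph{formal singular Yamabe metric}
is a metric $g^+=u^{-2}g$ on $M\setminus\Sigma$ that satisfies \eqref{syeq} up
to an error $O(t^{n+1})$ and for which
\begin{equation}\label{formal}
  u=t\bigl(1+tv_1+\dots+t^nv_n+O(t^s)\bigr),\qquad v_j\in C^\infty(\St),
\end{equation}
for some $s>n$. As usual for formal expansions, the remainder is understood to
stay $O(t^s)$ after up to two differentiations by $t\partial_t$ or along $\St$.
We call the expansion \emph{normalized} if $v_j$ has mean zero on every fiber
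of $\St$ whenever $\mu_j=0$. This is the condition imposed in \cite{KM} when
$k\in O_n$; see \cite[Theorem 4.3(b)]{KM}. The next statement therefore
contains \cite[Theorem 1.4]{KM}.

\begin{theorem}\label{formalthm}
Let $k$ be any codimension satisfying \eqref{nonres}. Then all the conclusions
of Theorem \ref{mainthm} hold for every normalized formal singular Yamabe
metric $g^+$. Moreover, $\mathcal{E}_{n,k}$ is the same for all such $g^+$.
\end{theorem}

Several ingredients have earlier sources. The antipodal cancellation and the
indicial operator appearing in \eqref{lin} are in \cite{KM}. That paper also
records Graham's observation that the parity can be seen for a two-sided
hypersurface, where a signed distance is available; our coordinates carry this
over to any codimension. Felder and Kazhdan \cite{FK} use negative radii to
study finite parts of integrals singular along a submanifold. Barriers have
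been standard for this equation since \cite{LN}. The comparison of two cutoffs
in section \ref{volsec} is a form of Graham's argument \cite{G00}; for the role
of even defining functions in it, see also \cite{Alb,CKLTY}. We do not reprove
the variation formulae of \cite{KM} or its results on logarithmic terms in $u$.

Section \ref{setupsec} introduces signed polar coordinates and writes the
equation in them. Section \ref{paritysec} establishes the parity of $u$ and of
the cutoffs. Both theorems are proved in section \ref{volsec}, and section
\ref{calcsec} gives two brief illustrations.

\section{Preliminaries}\label{setupsec}

Put $m=n+k$ and $a=n+2-k$. By the conformal transformation law, the scalar
curvature of $u^{-2}g$ is $-(m-1)S[u]$, where
\begin{equation}\label{Sdef}
  S[u]=m|du|_g^2-2u\Delta_gu-\frac{R_g}{m-1}u^2 .
\end{equation}
So \eqref{syeq} reads $S[u]=a$. Note that $S[cu]=c^2S[u]$ for every real $c$.

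Let $\exp$ be the normal exponential map of $\Sigma$. For small $\delta>0$ set
$X=(-\delta,\delta)\times\St$, and define $\beta:X\to M$ and $\iota:X\to X$ by
\[
  \beta(r,\omega)=\exp(r\omega),\qquad \iota(r,\omega)=(-r,-\omega).
\]
Then $\beta\circ\iota=\beta$ and $t\circ\beta=|r|$. Away from $r=0$, the map
$\beta$ is a two-sheeted covering of $\{0<t<\delta\}$, and we identify this set
with the sheet $\{r>0\}$. We call a function on $X$ \emph{even} if it is
invariant under $\iota$.

Write $\nabla_\omega$ and $\Delta_\omega$ for the gradient and Laplacian of the
round fibers of $\St$, and $d\omega$ for the measure on $\St$ given by the
round measure on the fibers and the Riemannian measure on $\Sigma$. (If $k=1$,
the fibers carry counting measure and both operators are zero.) Since
$\omega\mapsto-\omega$ preserves $d\omega$,
\begin{equation}\label{evenint}
  f\text{ even}\quad\Longrightarrow\quad
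  \int_{\St}f(r,\omega)\,d\omega\ \text{ is an even function of } r .
\end{equation}

Coordinates $x^i$ on $\Sigma$ and an orthonormal normal frame $e_b$ give Fermi
coordinates $(x,y)\mapsto\exp_x(y^be_b)$, in which $\beta$ is the substitution
$y=r\omega$. Along $y=0$ we have $g=h+|dy|^2$, where $h$ is the induced metric.
For $r>0$,
\begin{equation}\label{jac}
  dV_g=r^{k-1}J\,dr\,d\omega,\qquad
  J=\left(\frac{\det g(x,r\omega)}{\det h(x)}\right)^{1/2}.
\end{equation}
The function $J$ is the Jacobian of $\exp$ at $r\omega$, so it is smooth and
even on $X$.

For a function $v$ on $X\setminus\{r=0\}$, define
\[
  P[v]=S[rv],
\]
where $S$ is computed in the metric $\beta^*g$. The map $\iota$ is an isometry
of this metric, it changes the sign of $r$, and $S[-u]=S[u]$. Hence
\begin{equation}\label{symm}
  P[v\circ\iota]=P[v]\circ\iota .
\end{equation}
The one computation we need is the behavior of $P$ at $r=0$. Let
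$D=r\partial_r$. By the \emph{polar derivatives} of $v$ we mean $v$ itself and
its first and second derivatives with respect to $D$ and local coordinates on
$\St$.

\begin{lemma}\label{Plem}
$P[v]$ is a quadratic form in the polar derivatives of $v$, with coefficients
smooth across $r=0$, and $P[1]=a+O(r)$. If $v\in C^\infty(X)$ equals $1$ at
$r=0$, and if $w\in C^\infty(\St)$ and $s\ge1$, then for small $r>0$
\begin{equation}\label{lin}
  P[v+cr^sw]=P[v]+2cr^s(\mu_s-\Delta_\omega)w+O(|c|r^{s+1}+c^2r^{2s}),
\end{equation}
uniformly in $c\in\mathbb{R}$.
\end{lemma}

\begin{proof}
Write out \eqref{Sdef} in Fermi coordinates, with $u=rv$. For either sign of
$r$ we have $r\partial_{y^b}=\omega^bD+Z_b$, with $Z_b$ a fixed vector field on
$\sph^{k-1}$. So $\partial_yu$ and $r\partial_y^2u$ are linear combinations,
with smooth coefficients, of polar derivatives of $v$. The quantities $u$,
$\partial_xu$, $r\partial_yu$, $r\partial_x\partial_yu$ and $r\partial_x^2u$
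are $r$ times such combinations. Also $g^{bc}(x,r\omega)-\delta^{bc}$ is $r$
times a smooth function. Hence $P=P_0+rB$, where $B$ is a quadratic form of the
stated kind and
\begin{align*}
  P_0[v]&=m|\partial_yu|^2-2u\Delta_yu\\
  &=m\bigl((v+Dv)^2+|\nabla_\omega v|^2\bigr)
   -2v\bigl((D+1)(D+k-1)+\Delta_\omega\bigr)v .
\end{align*}
Thus $P_0[1]=m-2(k-1)=a$, and the linearization of $P_0$ at $1$ is
\[
  2(a+nD-D^2-\Delta_\omega).
\]
Now expand the quadratic form $P[v+cr^sw]$. The polar derivatives of $v-1$ are
$O(r)$, those of $r^sw$ are $O(r^s)$, and $Dr^s=sr^s$. This gives \eqref{lin}.
\end{proof}

\noindent\textbf{Conventions.} The manifold $M$ is connected, $n,k\ge1$, and
$\Delta=\operatorname{div}\operatorname{grad}$. We shrink $\delta$ whenever
necessary. A \emph{local extrinsic Riemannian invariant} is a
coordinate-independent scalar on $\Sigma$ that is given in Fermi coordinates by
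a universal polynomial in $h^{ij}(x)$ and the derivatives
$\partial^\alpha g_{AB}(x,0)$ of the components of $g$. For the equivalent
description by contractions of curvature, the second fundamental form and their
covariant derivatives, see \cite[Section 2]{CKLTY}.

\section{Parity Theorems}\label{paritysec}

We treat in turn the formal solution, the true solution, and the cutoff.

\subsection{Parity of the formal solution}

\begin{proposition}\label{formalprop}
Assume \eqref{nonres}. There is exactly one normalized polynomial
$v=1+rv_1+\dots+r^nv_n$, with $v_j\in C^\infty(\St)$, such that
$P[v]=a+O(r^{n+1})$. It is even.
\end{proposition}

\begin{proof}
For $1\le j\le n$, consider $I_j=\mu_j-\Delta_\omega$ on
$C^\infty(\sph^{k-1})$. On constants it is multiplication by $\mu_j$. On
functions of mean zero it is invertible, because there $-\Delta_\omega\ge k-1$
and
\[
  \mu_j+k-1=(j+1)(n+1-j)>0 .
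\]
So $I_jw=f$ has a unique solution if $\mu_j\neq0$, and it has a unique solution
of mean zero if $\mu_j=0$ and $f$ has mean zero. The solution operator is
continuous and commutes with $O(k)$. It therefore acts fiberwise on smooth
functions on $\St$, and it preserves parity under $\omega\mapsto-\omega$.

We determine the $v_j$ by induction. Suppose that $p=1+\dots+r^{j-1}v_{j-1}$ is
even and that $P[p]=a+r^jf+O(r^{j+1})$ for some $f\in C^\infty(\St)$, as is
true for $j=1$. By \eqref{symm}, $P[p]$ is even, so
$f(-\omega)=(-1)^jf(\omega)$. By \eqref{lin}, the coefficient of $r^j$ in
$P[v]$ is $f+2I_jv_j$, whatever the later coefficients of $v$ may be. So we
must solve $I_jv_j=-f/2$. If $\mu_j=0$, then $j$ is odd by \eqref{nonres}, and
so $f$ has mean zero on each fiber. In every case there is thus exactly one
normalized solution $v_j$. It has the parity of $f$, so $p+r^jv_j$ is even.
\end{proof}

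\subsection{Approximation of the singular Yamabe function}

\begin{proposition}\label{barrierprop}
Let $k<n+2$, let $u^{-2}g$ be the singular Yamabe metric, and let $v$ be as in
Proposition \ref{formalprop}. Then $u=t(v+O(t^s))$ for some $s>n$.
\end{proposition}

\begin{proof}
Since $\mu_n=a>0$, we may fix $s\in(n,n+1)$ with $\mu_s>0$. For small
$0<\rho\le\eta<\frac12$, define on $\{0<t\le\rho\}$
\[
  z=\eta\,(t/\rho)^s,\qquad u_\pm=t(v\pm z).
\]
On this set $t\le\eta$, $z\le\eta$, and
$t^{n+1}\le\rho^{n+1}z/\eta\le\eta z$. So \eqref{lin}, with $w=1$, gives
\[
  S[u_\pm]=a\pm2\mu_sz+O(t^{n+1}+tz+z^2)=a\pm\bigl(2\mu_s+O(\eta)\bigr)z,
\]
with constants independent of $\eta$ and $\rho$. Fix $\eta$ so small that
\[
  S[u_-]\le a\le S[u_+].
\]
Then use \eqref{leading} to fix $\rho$ so small that $v>\frac12$ and
$|u/t-v|<\eta$ for $0<t\le\rho$. Now $u_\pm>0$, we have $u_-<u<u_+$ on
$\{t=\rho\}$, and $u/u_\pm\to1$ as $t\to0$.

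If $u>u_+$ somewhere, then $u/u_+$ attains a maximum $c>1$ at a point with
$0<t<\rho$. At that point $u=cu_+$, $du=c\,du_+$ and
$\Delta_gu\le c\Delta_gu_+$. By \eqref{Sdef},
\[
  a=S[u]\ge c^2S[u_+]\ge c^2a,
\]
which is impossible. Likewise, if $u<u_-$ somewhere, then $u/u_-$ attains an
interior minimum $c\in(0,1)$, where $a=S[u]\le c^2S[u_-]\le c^2a$. This is
impossible too. Hence $u_-\le u\le u_+$, as required.
\end{proof}

\subsection{Parity of the change of cutoff}

\begin{lemma}\label{distlem}
Let $\hat t$ be the distance to $\Sigma$ in any Riemannian metric $\hat g$ on
$M$. There is a smooth, positive, even function $b$ on $X$ such that, for small
$\eps>0$,
\[
  \{0<\hat t\le\eps\}=\{(r,\omega):0<r\le\eps\,b(\eps,\omega)\}.
\]
\end{lemma}

\begin{proof}
The function $\hat t^{\,2}$ is smooth near $\Sigma$, being $|\hat y|^2$ in
Fermi coordinates for $\hat g$. Since $M$ is compact,
$C^{-1}t\le\hat t\le Ct$. So $\hat t^{\,2}\circ\beta$ is smooth, even, and
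comparable to $r^2$. By Taylor's theorem it equals $r^2\psi^2$ with $\psi$
smooth, positive and even; thus $\hat t=r\psi$ for $r>0$. Near $r=0$ we have
$\partial_r(r\psi)>0$. So the equation $r\psi(r,\omega)=\eps$ has a unique
small solution $r=\eps\,b(\eps,\omega)$ for small $\eps$ of either sign, and
$b$ is smooth and positive. The equation is preserved when $r$, $\omega$ and
$\eps$ all change sign, so $b$ is even.
\end{proof}

\section{Renormalized volume}\label{volsec}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{formalthm}]
In both theorems $u=t(v+O(t^s))$, where $s>n$ and $v$ is the even polynomial of
Proposition \ref{formalprop}. For Theorem \ref{mainthm}, this is Proposition
\ref{barrierprop}. For Theorem \ref{formalthm}, let $v$ be the polynomial in
\eqref{formal}. Lemma \ref{Plem} gives $P[v]=S[u]+O(r^s)=a+o(r^n)$ for $r>0$.
Since $P[v]$ is smooth, $P[v]=a+O(r^{n+1})$, and the uniqueness in Proposition
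\ref{formalprop} applies.

By \eqref{jac}, therefore,
\begin{equation}\label{density}
  dV_{g^+}=u^{-m}dV_g=\bigl(r^{-n-1}\vartheta+O(r^{s-n-1})\bigr)\,dr\,d\omega,
  \qquad \vartheta=v^{-m}J .
\end{equation}
Here $\vartheta$ is smooth and even on $X$, and the error term is integrable.
Let $\vartheta_j$ be the coefficient of $r^j$ in the Taylor series of
$\vartheta$. Integrating \eqref{density} gives \eqref{volexp}, with
\begin{equation}\label{coeffs}
  c_j=\frac1{n-j}\int_{\St}\vartheta_j\,d\omega,\qquad
  \mathcal{E}_{n,k}=\int_{\St}\vartheta_n\,d\omega .
\end{equation}
By \eqref{evenint}, $c_j=0$ for odd $j$, and $\mathcal{E}_{n,k}=0$ for odd $n$.
Since $v$ is unique, \eqref{coeffs} also shows that $\mathcal{E}_{n,k}$ does
not depend on the choice of normalized formal metric.

Next let $\hat t$ and $b$ be as in Lemma \ref{distlem}. Using \eqref{density}
and substituting $r=\eps\sigma$, we find
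\begin{align*}
  \vol_{g^+}(\{t>\eps\})-\vol_{g^+}(\{\hat t>\eps\})
  &=\int_{\St}\int_\eps^{\eps b(\eps,\omega)}r^{-n-1}\vartheta\,dr\,d\omega
    +o(1)\\
  &=\eps^{-n}G(\eps)+o(1),
\end{align*}
where
\[
  G(\eps)=\int_{\St}\int_1^{b(\eps,\omega)}
  \sigma^{-n-1}\vartheta(\eps\sigma,\omega)\,d\sigma\,d\omega .
\]
The inner integral is a smooth even function of $(\eps,\omega)$ near $\eps=0$.
So $G$ is smooth and even, by \eqref{evenint}. The expansion of
$\eps^{-n}G(\eps)$ thus has no logarithmic term, and it has no constant term if
$n$ is odd. Hence $t$ and $\hat t$ give the same $\mathcal{E}_{n,k}$, and for
odd $n$ the same $V_{n,k}$. Conformal invariance is the special case
$\hat g\in[g]$.

It remains to check locality. In Fermi coordinates, consider the universal
polynomials in $h^{ij}(x)$ and $\partial^\alpha g_{AB}(x,0)$ with coefficients
in $C^\infty(\sph^{k-1})$. They form an algebra, which contains the Taylor
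coefficients in $r$ of $J$ and of the coefficients of $P$. This algebra is
closed under differentiation in $x$ and $\omega$. It is also closed under the
solution operators for the $I_j$, which act only in $\omega$ and depend only on
$j$, $n$ and $k$. By the recursion in Proposition \ref{formalprop}, it contains
each $v_j$, and hence $\vartheta_n$. The fiber integral of $\vartheta_n$ is
therefore a universal polynomial with constant coefficients. It is independent
of the coordinates because $v$ and $J$ are, and by \eqref{coeffs} its integral
over $\Sigma$ is $\mathcal{E}_{n,k}$.
\end{proof}

We remark that the class of normalized formal metrics itself depends only on
$[g]$, so that in Theorem \ref{formalthm}, too, the energy is an invariant of
$(M,\Sigma,[g])$ alone. Indeed, let $\hat g=\Omega^2g$ and $\hat u=\Omega u$.
The smooth map $\exp^{-1}\circ\hat\beta:\hat X\to N\Sigma$ is
$\hat\iota$-invariant and sends $\{\hat r=0\}$ to the zero section. So it
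equals $\hat rW$, with $W$ smooth and $W\circ\hat\iota=-W$. At $\hat r=0$ we
have $W=\hat\omega$, and thus $|W|_g=\Omega^{-1}$. The change of polar
coordinates $T=(\hat r|W|_g,\,W/|W|_g):\hat X\to X$ is therefore smooth and
intertwines $\hat\iota$ with $\iota$. Now
\[
  \hat u/\hat t=\Omega\,|W|_g\,(v\circ T)+O(\hat t^{\,s}),
\]
and the chain rule gives the same bound for the polar derivatives of the
remainder. The first term is smooth, even, and equal to $1$ at $\hat r=0$. Its
odd-order coefficients thus have mean zero on each fiber, so $\hat u$ has a
normalized expansion.

\section{Calculations}\label{calcsec}

\subsection{The first coefficient}
Let $H$ be the trace of the second fundamental form. Then
$J=1-r\langle H,\omega\rangle+O(r^2)$, and so
$P[1]=a+2r\langle H,\omega\rangle+O(r^2)$. The operator $I_1$ multiplies linear
functions of $\omega$ by $2n$. Hence
\[
  v_1=-\frac1{2n}\langle H,\omega\rangle,\qquad
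  \vartheta_1=\frac{k-n}{2n}\langle H,\omega\rangle .
\]
For $n=2$ this is the value of $v_1$ found in \cite[Section 8]{KM}. The
coefficient $\vartheta_1$ is usually nonzero, and it disappears only on
integration.

\subsection{The great circle in $\sph^3$}
Here $g=dt^2+\cos^2t\,dx^2+\sin^2t\,d\phi^2$, and $u=\sin t$ gives the product
metric on $\mathbb{H}^2\times\sph^1$. Thus
\[
  \vol_{g^+}(\{t>\eps\})=4\pi^2\int_\eps^{\pi/2}\frac{\cos t}{\sin^2t}\,dt
  =4\pi^2\left(\frac1{\sin\eps}-1\right),
\]
and $V_{1,2}=-4\pi^2$, in agreement with \cite{KM}. The cutoff
$t>\eps(1+\eps)$ would give $-8\pi^2$ instead, so the evenness of $b$ in Lemma
\ref{distlem} is really needed.

\end{document}
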